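\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\OC}{\mathrm{O}_{\mathbb{C}}}
\newcommand{\oc}{\mathfrak{o}_{\mathbb{C}}}

\title[Density of iterated Darboux transforms]{Density of iterated Darboux transforms of Lie applicable surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, over a convex domain of curvature line coordinates, the iterated Darboux transforms of any one $\Omega$-surface are $C^{\infty}$-dense, up to Lie sphere transformations, among all $\Omega$-surfaces with the same quadratic differential. A single value of the spectral parameter suffices. The same holds for the transformations that preserve a non-null polynomial conserved quantity, and for those of isothermic, Guichard and linear Weingarten surfaces. It follows that special $\Omega$-surfaces and rational $\Omega$-surfaces are both dense, and that isothermic surfaces are locally limits of algebraic isothermic tori.
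\end{abstract}

\maketitle

\section{Introduction}
In~\cite{E1915}, Eisenhart gave a B\"acklund-type transformation for the $\Omega$-surfaces of Demoulin~\cite{D1911}, extending the one that Darboux~\cite{D1899} had found for isothermic surfaces. In the gauge theoretic treatment of~\cite{C2012,P2020}, an $\Omega$-surface carries a pencil of flat connections $d+t\eta$, and a Darboux transform with parameter $m$ comes from a parallel null line of $d+m\eta$. Each such step introduces five constants, whereas the general $\Omega$-surface depends on arbitrary functions~\cite{MN2006}. A basic question for the transformation theory is therefore how much of the class one can reach from a single surface by iteration.

In~\cite{BHPR2019}, Burstall, Hertrich-Jeromin, Pember and Rossman, following~\cite{BS2012}, study the special $\Omega$-surfaces, whose pencils have a parallel section that is polynomial in $t$. Isothermic, Guichard and non-tubular linear Weingarten surfaces are of this sort, and their transformations are the Darboux transformations that preserve these conserved quantities. The same question then arises within each subclass. One would also like to know how far a general $\Omega$-surface is from being special.

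In this paper we answer these questions for umbilic-free surfaces, parametrised over a compact convex domain by curvature line coordinates in which the quadratic differential is $\pm dx_{1}^{2}\pm dx_{2}^{2}$. Such coordinates exist locally wherever the quadratic differential is non-degenerate. Our main result, Theorem~\ref{thm:main}, says that \emph{given any two smooth $\Omega$-surfaces with the same quadratic differential, each is a $C^{\infty}$-limit of Lie sphere transforms of iterated Darboux transforms of the other}. All the steps may be taken with one prescribed parameter. If the two surfaces have conserved quantities of the same degree and with the same generically non-degenerate inner products, then every step may be taken to preserve them. Thus the Darboux transformation of isothermic surfaces, the Eisenhart transformation of Guichard surfaces and the transformation of linear Weingarten surfaces of~\cite{BHPR2019} all have dense orbits. By choosing the initial surface suitably, we find that every $\Omega$-surface is a limit of special ones (Corollary~\ref{cor:special}) and a limit of $\Omega$-surfaces that are rational functions of their curvature line coordinates (Theorem~\ref{thm:rational}). Every isothermic surface is, in addition, a limit of pieces of algebraic isothermic tori (Theorem~\ref{thm:tori}).

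The closest earlier results that we know are of two kinds. In~\cite{G1996}, Ganzha proves completeness, in the sense of jets at a point, of the Moutard transformations and of the Ribaucour transformations of triply orthogonal systems. For the KdV equation, Segal and Wilson~\cite{SW1985} show that the rational solutions are dense in their Grassmannian of solutions, and Marchenko~\cite{M1991} studies limits of reflectionless potentials. Jets give no control on a fixed domain. The loop group description of~\cite{SW1985} applies only when a certain formal solution at $t=\infty$ converges, and this fails for a general $\Omega$-surface, which need not even be analytic.

We get around this by showing that, over a convex domain, any two pencils are gauge equivalent for large complex $t$, by a gauge transformation that is holomorphic in $t$ up to a rapidly decreasing error. A small deformation of one of the surfaces removes the error. A Runge theorem then replaces the gauge transformation by a product of simple factors. Several of the tools are borrowed: the formal normal form is that of Drinfeld and Sokolov~\cite{DS1985}, the exact solutions are modelled on those of Beals and Coifman~\cite{BC1984} in one variable, and the deformation is a form of the $\bar\partial$-dressing of Zakharov and Manakov~\cite{ZM1985}. For the relation between Darboux transforms and simple factors, see~\cite{TU2000,B2006,BDPP2011}. The algebraic steps adapt arguments of Eichler~\cite{Ei1952} and Kneser~\cite{K1957} on quadratic forms.

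\section{Preliminaries}
Let $V=\R^{4,2}$. We identify $\wedge^{2}V$ with $\mathfrak{o}(V)$ by $a\wedge b\,(c)=(a,c)b-(b,c)a$, and write $\OC$ and $\oc$ for the orthogonal group of $V\otimes\C$ and its Lie algebra. The adjoint of $A$ for the bilinear form is $A^{\top}$. Gauge transformations act by $k\cdot\nabla=k\circ\nabla\circ k^{-1}$. The parameter $t$ is complex, and a function $\phi$ of $t$ is \textit{real} if $\phi(\bar t)=\overline{\phi(t)}$.

Throughout, $\Sigma\subset\R^{2}$ is a compact convex set with non-empty interior and $o\in\Sigma$ is a base point. Maps on $\Sigma$ are smooth up to the boundary. Results of~\cite{BHPR2019} are numbered as in its arXiv version.

\subsection{$\Omega$-surfaces}
We recall some material from~\cite[Section 2]{BHPR2019}. A Legendre map is an immersed bundle $f$ of null $2$-planes in $V$ satisfying the contact condition, that the derivatives of its sections lie in $f^{\perp}$. It is Lie applicable if there is a \textit{gauge potential} $\eta\in\Omega^{1}(f\wedge f^{\perp})$ for which all the connections $d+t\eta$ are flat and the quadratic differential
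\[ q(X,Y)=\operatorname{tr}(f\to f,\ \sigma\mapsto\eta(X)d_{Y}\sigma) \]
is non-zero. Gauging by $\exp(t\tau)$, for $\tau\in\Gamma(\wedge^{2}f)$, replaces $\eta$ by $\eta-d\tau$ and preserves $q$. Near a non-umbilic point at which $q$ is non-degenerate, there are curvature line coordinates with
\begin{equation}
\label{eqn:q}
q=\epsilon_{1}dx_{1}^{2}+\epsilon_{2}dx_{2}^{2},\qquad \epsilon_{1},\epsilon_{2}\in\{1,-1\}.
\end{equation}

\textbf{Convention:} we fix $\epsilon_{1}$ and $\epsilon_{2}$. By an \textit{$\Omega$-surface} we mean an umbilic-free Lie applicable surface, defined on $\Sigma$ unless otherwise stated, for which the standard coordinates $x=(x_{1},x_{2})$ are curvature line coordinates and~(\ref{eqn:q}) holds.

The curvature spheres of such a surface have lifts $\sigma_{1},\sigma_{2}$, and there are orthonormal $e_{1},e_{2}\in\Gamma f^{\perp}$, such that
\begin{equation}
\label{eqn:mid}
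d\sigma_{i}\equiv e_{i}\,dx_{i}\mod f,\qquad \eta^{mid}\equiv-\sum_{i}\epsilon_{i}\,\sigma_{i}\wedge e_{i}\,dx_{i}\mod \wedge^{2}f.
\end{equation}
Here $\eta^{mid}$ is the middle potential, a distinguished member of the gauge orbit of $\eta$, and $d+t\eta^{mid}$ is the \textit{middle pencil}.

The parallel transport from $o$ is the solution $Y(t):\Sigma\to\OC$ of $(d+t\eta)Y=0$ with value $1$ at $o$. It is real and entire in $t$, and $Y(0)=1$. For $s\in\R$, the Calapso transform $f^{s}:=Y(s)^{-1}f$ is an $\Omega$-surface with pencil $Y(s)^{-1}\cdot(d+(s+t)\eta)$.

\subsection{Polynomial conserved quantities}
A polynomial conserved quantity is a non-zero polynomial $p(t)$, with coefficients maps into $V$, such that $(d+t\eta)p(t)=0$. A surface that has one is called \textit{special}. We always measure the degree of $p$ in the middle pencil, where its top coefficient lies in $f$~\cite[Proposition 3.4]{BHPR2019}.

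We consider triples $(f,\eta,\bp)$, where $\bp$ is a list of conserved quantities of one of the following sorts:
\begin{enumerate}[(A)]
\item the empty list;
\item one conserved quantity, of any degree $d$, that vanishes for no $t\in\C$;
\item two linearly independent conserved quantities of degree $d=1$.
\end{enumerate}
The condition in (B) can always be met by dividing by a real scalar polynomial. Let $P(t)$ be the span of $\bp(t)$ and $g(t)$ its Gram matrix, which is constant on $\Sigma$. In case (C) we have $\bp(t)\equiv\bp(0)$ modulo $f$, so that~\cite[Lemma 5.1, Corollary 5.2]{BHPR2019} give
\begin{equation}
\label{eqn:transverse}
\dim P(t)=2\quad\text{and}\quad P(t)\cap f^{\perp}=\{0\}.
\end{equation}

\begin{definition}
Two triples are of the same kind if they belong to the same case and have the same $d$ and $g$. A number $m\in\R^{\times}$ is admissible if $g(m)$ is non-degenerate and $P(m)^{\perp}$ is indefinite.
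\end{definition}

In case (A) every $m\neq0$ is admissible. In case (B) the condition is that $g(m)\ne0$, and in case (C) it is that $g(m)$ is non-degenerate and not negative definite.

\subsection{Darboux transforms}
For null lines $\ell\not\perp\ell'$, let $\Gamma^{\ell}_{\ell'}(\mu)$ act as $\mu$ on $\ell$, as $\mu^{-1}$ on $\ell'$ and as the identity on $(\ell\oplus\ell')^{\perp}$. A \textit{simple factor} is a loop
\[ \gamma(t)=\Gamma^{\ell}_{\ell'}(1-t/m), \]
where $\ell,\ell'\le V$ are constant and $m\in\R^{\times}$.

Let $\hat s$ be a null line bundle that is parallel for $d+m\eta$ and nowhere orthogonal to a curvature sphere. Then $\hat f:=\hat s\oplus(f\cap\hat s^{\perp})$ is a \textit{Darboux transform} of $f$ with parameter $m$. We say that it is \textit{restricted} if $\hat s\perp P(m)$. These notions do not depend on the choice of gauge potential. By~\cite[Proposition 4.3]{BHPR2019}, an umbilic-free restricted Darboux transform inherits conserved quantities with the same degree, Gram matrix and constant term.

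\section{The middle pencil at infinity}

\subsection{A grading}
Complete $\sigma_{i},e_{i}$ to a moving basis by sections $\nu_{1},\nu_{2}$ that span a null plane orthogonal to the $e_{i}$ and satisfy $(\sigma_{i},\nu_{j})=-\delta_{ij}$. Fix a constant basis of $V$ with the same inner products. We denote it by the same letters, and put
\[ V_{-1}=\langle\sigma_{1},\sigma_{2}\rangle,\quad V_{0}=\langle e_{1},e_{2}\rangle,\quad V_{1}=\langle\nu_{1},\nu_{2}\rangle. \]
Write $t=\lambda^{2}$ and $\zeta=1/\lambda$. Let $D=D(\lambda)\in\OC$ act as $\lambda^{n}$ on $V_{n}$, and let $J=D(-1)$. We call an endomorphism-valued function $\Psi$ of $\zeta$ \textit{symmetric} if it is real and $\Psi(-\zeta)=J\Psi(\zeta)J$. This says that $D^{-1}\Psi D$ is a real function of $t$.

A \textit{frame} of a bundle $f$ of null planes is a map $\Phi$ into $\mathrm{O}(V)$ with $\Phi V_{-1}=f$. For the frame given by the moving basis, which we call \textit{adapted}, (\ref{eqn:mid}) yields
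\begin{equation}
\label{eqn:omega}
D\Phi^{-1}\cdot(d+t\eta^{mid})=d+\omega,\qquad \omega=\lambda a+\omega_{0}+\zeta\omega_{1}+\zeta^{2}\omega_{2}.
\end{equation}
Here $a=a_{1}dx_{1}+a_{2}dx_{2}$, where
\[ a_{i}\sigma_{i}=e_{i},\quad a_{i}e_{i}=\nu_{i}+\epsilon_{i}\sigma_{i},\quad a_{i}\nu_{i}=\epsilon_{i}e_{i} \]
and $a_{i}$ annihilates the other three basis vectors. The $a_{i}$ are constant, commuting and semisimple, with non-zero eigenvalues $\pm\sqrt{2\epsilon_{i}}$. Their common kernel is the non-degenerate plane
\[ N=\langle\nu_{1}-\epsilon_{1}\sigma_{1},\ \nu_{2}-\epsilon_{2}\sigma_{2}\rangle. \]
The conserved quantities give parallel sections $\check\bp:=\lambda^{1-2d}D\Phi^{-1}\bp$ of $d+\omega$. These are real polynomials in $\zeta$, linearly independent at $\zeta=0$, with $\check\bp(-\zeta)=-J\check\bp(\zeta)$.

\subsection{Tame gauge transformations}
\begin{definition}
Let $f,f'$ be bundles of null planes with frames $\Phi,\Phi'$. A map $k(x,t)\in\OC$, defined for large $|t|$, is tame from $f$ to $f'$ if $D\Phi'^{-1}k\Phi D^{-1}$ and its $x$-derivatives are bounded as $t\to\infty$, locally uniformly in $x$. A vector $y(t)$ has weight at most $d$ with respect to $f$ if $D\Phi^{-1}y=O(\lambda^{2d-1})$.
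\end{definition}

These conditions do not depend on the frames, since $DAD^{-1}$ is bounded when $A\in\mathrm{O}(V)$ preserves $V_{-1}$. Products and inverses of tame maps are tame, and tame maps preserve weights. The maps $\exp(t\tau)$ are tame from $f$ to $f$. So are maps of the form $1+O(1/t)$, if the estimate can be differentiated in $x$.

\begin{lemma}
\label{lem:tame}
Let $k$ be tame from $f$ to $f'$.
\begin{enumerate}[(1)]
\item An entire $y$ has weight at most $d$ if and only if it is a polynomial of degree at most $d$ whose $t^{d}$-coefficient lies in $f$. In particular, if $k$ is entire, then $k(t)f=f'$ for all $t$.
\item Suppose that $f$ is an $\Omega$-surface, and that $k\cdot(d+t\eta)$ extends to a real entire family of connections that equals $d$ at $t=0$. Then $f'$ satisfies the contact condition, and the family is $d+t\eta'$, where $\eta'\in\Omega^{1}(f'\wedge f'^{\perp})$ has quadratic differential $q$. If $f'$ is an umbilic-free Legendre map, then it is an $\Omega$-surface.
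\end{enumerate}
\end{lemma}
\begin{proof}
For (1), apply Liouville's theorem to each component of $\Phi^{-1}y$. The last assertion is the case $d=0$.

For (2), the new family is $d+O(\lambda)$ in the gauge $D\Phi'^{-1}$. In the frame $\Phi'$, the part of its connection form that raises the grading by $n$ is therefore entire and $O(\lambda^{1-n})$. This part vanishes for $n=2$, is independent of $t$ for $n=0,1$, and is affine in $t$ for $n=-1,-2$. This gives the contact condition and the form of the family. Its leading coefficient $a'$ in the gauge $D\Phi'^{-1}$ is pointwise conjugate to $a$. Now $\operatorname{tr}a'(X)^{2}=4q'(X,X)$, so $q'=q$. Finally, the curvature directions are those $X\neq0$ for which the leading coefficient has rank $2$.
\end{proof}

In particular, the degree of a conserved quantity is its weight, in any gauge.

\subsection{A normal form}
Call a smooth function on $\Sigma\times\{|\zeta|<\delta\}$ \textit{negligible} if it vanishes to infinite order along $\zeta=0$, and \textit{almost holomorphic} if its $\bar\zeta$-derivative is negligible. The next proposition is where the convexity of $\Sigma$ is used.

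\begin{proposition}
\label{prop:normal}
For some $\delta>0$ there is a symmetric, almost holomorphic map $\Psi:\Sigma\times\{|\zeta|<\delta\}\to\OC$ with $\Psi(o,0)=1$, such that
\[ \Psi\cdot(d+\lambda a)=d+\omega\qquad\text{for }\zeta\ne0, \]
and such that $\Psi^{-1}\check\bp$ is independent of $x$ and lies in $N\otimes\C$.
\end{proposition}
\begin{proof}
We first find a formal solution. Choose a constant real vector field $X$ for which $a(X)$ has four distinct non-zero eigenvalues. The centraliser of $a(X)$ in $\oc$ is the abelian algebra $\mathfrak{z}$ spanned by $a_{1}$, $a_{2}$ and $\wedge^{2}N$, and $\oc=\mathfrak{z}\oplus[a(X),\oc]$. Gauging successively by $\exp(\zeta^{n}\xi_{n})$, $n\ge1$, with uniquely determined $\xi_{n}$ in the second summand, we make $\omega(X)$ take values in $\mathfrak{z}$. The whole connection form then does so: by flatness, the first non-zero coefficient of its component in $[a(X),\oc]$ would commute with $a(X)$. The connection is now $d+\lambda a+d\phi$, where $\phi$ takes values in $\mathfrak{z}[[\zeta]]$ and $\phi(o)=0$, and $\exp\phi$ gauges it to $d+\lambda a$. We obtain an orthogonal formal power series in $\zeta$ that solves
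\begin{equation}
\label{eqn:linear}
d\Psi+\omega\Psi-\lambda\Psi a=0
\end{equation}
and has constant term $1$ at $o$. It is symmetric because each step is unique.

By Borel's lemma, this is the Taylor series of an almost holomorphic map $\Psi_{1}$, which is invertible for small $\zeta$. Thus $\Psi_{1}^{-1}\cdot(d+\omega)=d+\lambda a+\beta$, with $\beta$ negligible. Let $d_{\lambda}=d+\lambda\operatorname{ad}a$, acting on endomorphism-valued forms. Flatness reads $d_{\lambda}\beta+\beta\wedge\beta=0$, and $\Psi_{1}S$ solves~(\ref{eqn:linear}) if
\begin{equation}
\label{eqn:S}
d_{\lambda}S+\beta S=0.
\end{equation}

On each joint eigenspace of the $\operatorname{ad}a_{i}$ we have $d_{\lambda}=e^{-\lambda\alpha}\circ d\circ e^{\lambda\alpha}$, for a real-linear function $\alpha:\R^{2}\to\C$. Fix $\lambda_{0}$, and let $x_{\alpha}$ minimise $\operatorname{Re}(\lambda_{0}\alpha)$ on $\Sigma$. For an $n$-form $\theta$ with values in this eigenspace, $n=1,2$, put
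\[ (I\theta)_{x}=\int_{0}^{1}e^{\lambda(\alpha(x(s))-\alpha(x))}\,s^{n-1}\,\iota_{x-x_{\alpha}}\theta_{x(s)}\,ds,\qquad x(s)=x_{\alpha}+s(x-x_{\alpha}). \]
This is a conjugate of the operator in the Poincar\'e lemma, so $d_{\lambda}I+Id_{\lambda}=1$. By the choice of $x_{\alpha}$, the exponential is bounded for $|\lambda-\lambda_{0}|\le2$, independently of $\lambda_{0}$. On this disc, $I$ and each of its $\lambda$-derivatives therefore have norm $O(1)$ on $C^{0}(\Sigma)$ and $O(|\lambda_{0}|)$ on $C^{1}(\Sigma)$. For large $\lambda_{0}$, the equation
\[ S=1-I(\beta S) \]
is thus solved in $C^{1}(\Sigma)$ by a Neumann series. The form $\theta=d_{\lambda}S+\beta S$ satisfies
\[ \theta=Id_{\lambda}(\beta S)=-I(\beta\wedge\beta S+\beta\wedge d_{\lambda}S)=-I(\beta\wedge\theta), \]
and so vanishes, since $\beta$ is small. This proves~(\ref{eqn:S}).

The Neumann series shows that $S-1$ and its derivatives in $\lambda,\bar\lambda$ are $O(|\lambda_{0}|^{-n})$ for every $n$. By~(\ref{eqn:S}), so are all their $x$-derivatives. Let $\lambda_{0}$ run through the large Gaussian integers, and combine these solutions by a partition of unity in $\lambda$ whose derivatives of each order are uniformly bounded. Since~(\ref{eqn:S}) is linear and contains no $\lambda$-derivatives, we get a solution with $S-1$ negligible.

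Now average $\Psi=\Psi_{1}S$ over the two symmetries, and then replace it by $\Psi(\Psi^{\top}\Psi)^{-1/2}$. Both operations preserve~(\ref{eqn:linear}), because $\Psi^{\top}\Psi$ is $d_{\lambda}$-parallel, and both change $\Psi$ by negligible terms. So we may take $\Psi$ to be symmetric and orthogonal.

Finally, write $\Psi^{-1}\check\bp=\bc+\mathbf{n}$ according to $V=N\oplus N^{\perp}$. Both parts are parallel for $d+\lambda a$. Hence $\bc$ is independent of $x$, and $\mathbf{n}=-\zeta a(X)^{-1}d_{X}\mathbf{n}$. Iterating this shows that $\mathbf{n}$ is negligible. Let $L$ be the endomorphism that sends $\bc$ to $\mathbf{n}$ and vanishes on $N^{\perp}$ and on a fixed real complement of $\langle\bc(0)\rangle$ in $N$. Then $L$ is negligible, symmetric and $d_{\lambda}$-parallel. With $Q=1+L-L^{\top}$, the map $Q^{\top}Q=1+LL^{\top}+L^{\top}L$ preserves $N\otimes\C$. So the orthogonal map $Q(Q^{\top}Q)^{-1/2}$ sends $N\otimes\C$ onto $(1+L)(N\otimes\C)$, which contains $\bc+\mathbf{n}$. Multiplying $\Psi$ on the right by this map completes the proof.
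\end{proof}

Since $a$ depends only on $q$, we can now compare two surfaces.

\begin{proposition}
\label{prop:compare}
Let $(f_{0},\eta_{0},\bp_{0})$ and $(f,\eta,\bp)$ be of the same kind, with middle potentials. Then there is a smooth real map $k(x,t)\in\OC$, defined for $x\in\Sigma$ and large $|t|$ and tame from $f_{0}$ to $f$, such that
\[ k\cdot(d+t\eta_{0})=d+t\eta,\qquad k\bp_{0}=\bp, \]
and $\partial_{\bar t}k$ is rapidly decreasing with all its derivatives. In case (C), the adapted frames can be chosen so that the limit of $D\Phi^{-1}k\Phi_{0}D^{-1}$ at $o$ lies in the identity component of $\mathrm{O}(N)$, acting trivially on $N^{\perp}$.
\end{proposition}
\begin{proof}
Let $\Psi_{0},\Psi$ be given by Proposition~\ref{prop:normal}. The lists $\bc_{0}=\Psi_{0}^{-1}\check\bp_{0}$ and $\bc=\Psi^{-1}\check\bp$ are real, even and almost holomorphic in $\zeta$. Each is linearly independent at $\zeta=0$, and they have the same Gram matrix. We claim that $Z\bc_{0}=\bc$ for a real, even, almost holomorphic $Z(\zeta)\in\mathrm{O}(N\otimes\C)$.

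In case (A), take $Z=1$. In case (B), choose $Z(0)\in\mathrm{O}(N)$ by Witt's theorem. In a null basis of $N\otimes\C$, there is then a unique $\operatorname{diag}(w,w^{-1})$ near $1$ that sends $Z(0)\bc_{0}(\zeta)$ to $\bc(\zeta)$, and $w$ is a ratio of coordinates that do not vanish at $\zeta=0$. In case (C), the condition determines $Z$. Changing the signs of $(\sigma_{i},e_{i},\nu_{i})$ in $\Phi_{0}$ multiplies $Z(0)$ by $\operatorname{diag}(\pm1,\pm1)$, and these matrices meet every component of $\mathrm{O}(N)$.

Extend $Z$ by the identity on $N^{\perp}$. It commutes with $a$ and $J$, so
\[ k=\Phi D^{-1}\Psi Z\Psi_{0}^{-1}D\Phi_{0}^{-1} \]
has the stated properties.
\end{proof}

\section{Transformations of pencils}

\subsection{Small deformations}
Parallel sections of the adjoint pencil may depend on $t$ in an arbitrary way, and they can be used to deform the surface.

\begin{proposition}
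\label{prop:deform}
Given $(f,\eta,\bp)$, let $B:\Sigma\times\C\to\oc$ be real and rapidly decreasing in $t$ with all derivatives. Suppose that $B(t)$ is parallel for $d+t\eta$ and that $B\bp=0$. If $B$ is small enough, there is a smooth real $j:\Sigma\times\C\to\OC$ with
\[ \partial_{\bar t}j=-jB,\qquad j=1+O(1/t). \]
Put $\hat\jmath=j(0)^{-1}j$. Then
\[ f'=j(0)^{-1}f,\qquad d+t\eta'=\hat\jmath\cdot(d+t\eta),\qquad \bp'=\hat\jmath\,\bp \]
define a triple of the same kind, with $\bp'(0)=\bp(0)$. As $B\to0$ in the Schwartz topology, $(1+|t|)(j-1)\to0$ uniformly and $(f',\eta',\bp')\to(f,\eta,\bp)$ in $C^{\infty}(\Sigma)$.
\end{proposition}
\begin{proof}
The Cauchy transform $\mathcal{C}$ in $t$ is a right inverse of $\partial_{\bar t}$, and
\[ \sup\,(1+|t|)|\mathcal{C}\phi|\le\mathrm{const}\cdot\sup\,(1+|t|)^{3}|\phi|. \]
So $j=1-\mathcal{C}(jB)$ has a unique bounded solution for small $B$. It depends smoothly on $x$, is smooth in $t$ by elliptic regularity, and is real by uniqueness. The estimate gives the assertions about $j-1$, and the same for its $x$-derivatives. As $B$ is skew, $jj^{\top}$ is entire, and so equals $1$.

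With $\nabla=d+t\eta$ we have
\[ \partial_{\bar t}(j\cdot\nabla)=j(\nabla B)j^{-1}=0,\qquad \partial_{\bar t}(j\bp)=-jB\bp=0. \]
Since $\hat\jmath$ is tame from $f$ to $f'$, Lemma~\ref{lem:tame} applies. The convergence follows from that of $j$. In particular, $f'$ is immersed and umbilic-free when $B$ is small.
\end{proof}

\subsection{Darboux transforms and simple factors}
The gauge transformation in the next lemma is that of~\cite{C2012,P2020}. We give a proof because we need its tameness, and a criterion for the transform to be regular.

\begin{lemma}
\label{lem:darboux}
Let $(f,\eta)$ be an $\Omega$-surface on an open subset of $\Sigma$, and let $Y$ be a real, entire, $\OC$-valued solution of $(d+t\eta)Y=0$. Let $\gamma=\Gamma^{\ell}_{\ell'}(\mu)$ be a simple factor, where $\mu=1-t/m$. Suppose that $\hat s:=Y(m)\ell$ is nowhere orthogonal to any of
\begin{equation}
\label{eqn:four}
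\sigma_{1},\quad\sigma_{2},\quad\sigma_{1}+\sigma_{2},\quad\sigma_{1}-\sigma_{2}.
\end{equation}
Choose any line bundle $s\le f$ with $s\not\perp\hat s$, and put $\Gamma=\Gamma^{\hat s}_{s}(\mu)$. Then $\Gamma Y\gamma^{-1}$ is entire, $\Gamma$ is tame from $f$ to the Darboux transform $\hat f$, and $\hat f$ is an $\Omega$-surface with pencil $\Gamma\cdot(d+t\eta)$.
\end{lemma}
\begin{proof}
Locally, $\Gamma=A\gamma A^{-1}$ for a map $A$ into $\mathrm{O}(V)$ with $A\ell=\hat s$ and $A\ell'=s$. Near $t=m$ we have $A^{-1}Y=Q\exp(\mu\xi(t))$, where $\xi$ is holomorphic and $Q=A^{-1}Y(m)$ preserves $\ell$. Now $\gamma Q\gamma^{-1}$ is polynomial in $\mu$, and $\operatorname{Ad}\gamma$ has eigenvalues $\mu^{-1},1,\mu$ on $\oc$. So $\Gamma Y\gamma^{-1}$ has no pole.

Let $s_{0}=f\cap\hat s^{\perp}$ and split $(s\oplus\hat s)^{\perp}=s_{0}\oplus E\oplus s_{0}'$, where $s_{0}'$ is a null line and $E\perp s_{0}\oplus s_{0}'$. Take frames that carry $(V_{-1},V_{0},V_{1})$ to
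\[ (s\oplus s_{0},\,E,\,\hat s\oplus s_{0}')\qquad\text{and}\qquad(\hat s\oplus s_{0},\,E,\,s\oplus s_{0}'). \]
Tameness then amounts to the boundedness of $(\mu/t)^{\pm1}$. Hence Lemma~\ref{lem:tame} applies.

It remains to see that $\hat f$ is immersed and umbilic-free. For this we may use the middle potential, as gauging by $\exp(m\tau)$ changes neither $\hat f$ nor the inner products of $\hat s$ with $f$. Let $\hat\sigma$ be a parallel section of $\hat s$, let $c_{i}=(\hat\sigma,\sigma_{i})$, and let $\sigma_{0}=c_{2}\sigma_{1}-c_{1}\sigma_{2}$. The derivatives of $\hat\sigma$ and $\sigma_{0}$ lie in $f^{\perp}\cap\hat f^{\perp}=s_{0}\oplus E$. Choosing $e_{i}\in\Gamma E$, we find from~(\ref{eqn:mid}) that, modulo $s_{0}$,
\[ d\hat\sigma\equiv m(\epsilon_{1}c_{1}e_{1}dx_{1}+\epsilon_{2}c_{2}e_{2}dx_{2}),\qquad d\sigma_{0}\equiv c_{2}e_{1}dx_{1}-c_{1}e_{2}dx_{2}. \]
By hypothesis, $\epsilon_{1}c_{1}^{2}+\epsilon_{2}c_{2}^{2}\neq0$. So $\hat f$ has a basis $\hat\sigma_{i}$ with $d\hat\sigma_{i}\equiv e_{i}dx_{i}$ modulo $\hat f$.
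\end{proof}

\section{Approximation of loops}
In this section we work at the point $o$. Thus $\bp_{0}$ and $\bp$ are lists of $V$-valued polynomials, namely the values at $o$ for two triples of the same kind. Fix an admissible $m$ and put $\mu=1-t/m$. All loops are real and $\OC$-valued. For $R>|m|$, let $\mathbb{A}_{R}$ be the annulus $R\le|t|\le R+1$.

\subsection{Moving conserved quantities}
\begin{lemma}
\label{lem:eichler}
In case (B), a polynomial loop carries $\bp$ to $l'+\frac12g(t)\,l$, where $l,l'$ are fixed null vectors with $(l,l')=1$. In every case there is a list $\by$ of real polynomials that spans a null subspace and is dual to $\bp$, that is, $(\by,\bp)$ is the identity matrix.
\end{lemma}
\begin{proof}
In case (C), take $\by$ constant in $f(o)$, using~(\ref{eqn:transverse}). In case (B) we follow Eichler. Identify $V_{-1}\oplus V_{1}$ with the $2\times2$ matrices, with the determinant as quadratic form, so that $\mathrm{SL}_{2}(\R[t])\times\mathrm{SL}_{2}(\R[t])$ acts by polynomial loops. Bring the matrix part of $\bp$ to Smith normal form.

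Let $n$ be an off-diagonal matrix unit. For $w\in V_{0}[t]$, the loop $\exp(n\wedge w)$ subtracts $(w,\bp)n$ from $\bp$. We can thus make an off-diagonal entry equal to the greatest common divisor of the coordinates of $\bp$ in $V_{0}$. As $\bp$ has no zeros, the matrix entries are now coprime, and a second reduction makes the first of them $1$. Then $\bp=l'+\alpha l+w$, for multiples $l',l$ of the diagonal matrix units and some $w\perp l,l'$. Applying $\exp(-l\wedge w)$ gives the normal form, for which we take $\by=l$.
\end{proof}

Projecting a complement of $\langle\by\rangle$ along $\by$, we see that $P(t)^{\perp}$ has a real polynomial basis, valid for all $t\in\C$.

\begin{lemma}
\label{lem:correct}
Let $\bp^{*}$ be real and holomorphic on a closed disc centred at $0$, with Gram matrix $g$. If $\bp^{*}$ is uniformly close to $\bp$, then $c\,\bp^{*}=\bp$ for a holomorphic loop $c$ on the disc, and $c\to1$ as $\bp^{*}\to\bp$.
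\end{lemma}
\begin{proof}
Let $\by^{*}$ be the basis of $\langle\by\rangle$ dual to $\bp^{*}$. The lists $(\bp^{*},\by^{*})$ and $(\bp,\by)$ have the same invertible Gram matrix. Let $Q$ send the first to the second, and project the orthogonal complement of the first orthogonally to that of the second. Then $Q^{\top}Q$ fixes $\bp^{*}$, and $c=Q(Q^{\top}Q)^{-1/2}$ will do.
\end{proof}

\subsection{A Runge theorem}
Let $\mathcal{R}$ be the group of meromorphic loops on $\C$ that fix $\bp_{0}$ and have no pole other than $m$.

\begin{lemma}
\label{lem:exp}
Let $\xi$ be a real holomorphic $\oc$-valued function near $\mathbb{A}_{R}$ with $\xi\bp_{0}=0$. Then $\exp\xi$ lies in the closure $\overline{\mathcal{R}}$ of $\mathcal{R}$ for uniform convergence on $\mathbb{A}_{R}$.
\end{lemma}
\begin{proof}
By the product and commutator formulae for exponentials in a Banach algebra, the $\xi$ with $\exp(\R\xi)\subset\overline{\mathcal{R}}$ form a closed real Lie algebra $\mathfrak{a}$. The condition $\xi\bp_{0}=0$ says that $\xi(t)\in\wedge^{2}P_{0}(t)^{\perp}$. Let $\mathfrak{s}$ be the free $\R[t]$-module of real polynomial sections of this bundle. Clearly $\mathfrak{s}\subset\mathfrak{a}$. By Runge's theorem, it is enough to show that $\mu^{-n}\mathfrak{s}\subset\mathfrak{a}$ for all $n$.

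Let $W=P_{0}(m)^{\perp}$, which is non-degenerate and indefinite, of dimension at least $4$. Take null vectors $l,l'\in W$ with $(l,l')\ne0$ and a vector $w\in W$ orthogonal to both. Put $\gamma=\Gamma^{\langle l\rangle}_{\langle l'\rangle}(\mu)$, so that $\gamma\bp_{0}$ is polynomial. Let $\Pi$ and $\hat\Pi$ be $\det g$ times the orthogonal projections onto $P_{0}^{\perp}$ and $(\gamma P_{0})^{\perp}$. They are polynomial and $\gamma\Pi=\hat\Pi\gamma$. For $\phi\in\R[t]$ we therefore have
\[ \exp(\phi\,\mu^{-1}\,\Pi l\wedge\Pi w)=\gamma^{-1}\exp(\phi\,\hat\Pi l\wedge\hat\Pi w)\,\gamma\in\mathcal{R}. \]
The elements $l\wedge w$ span $\wedge^{2}W=\mathfrak{s}/\mu\mathfrak{s}$, which is irreducible under $\mathrm{O}(W)$. Hence $\mu^{-1}\mathfrak{s}\subset\mathfrak{a}$. Since $\mathfrak{o}(W)$ is perfect,
\[ [\mu^{-1}\mathfrak{s},\mu^{-n}\mathfrak{s}]+\mu^{-n}\mathfrak{s}=\mu^{-n-1}\mathfrak{s}, \]
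and the result follows by induction.
\end{proof}

In case (C) we need a condition on connected components. Suppose that constant isometries have been applied so that both null planes are $V_{-1}$ and $\check\bp_{0}$ spans $N$ at $\zeta=0$. A tame loop $h$, holomorphic for large $|t|$, has a limit $u=\lim DhD^{-1}\in\mathrm{O}(V)$ that commutes with $J$. The condition is:
\begin{equation}
\label{eqn:path}
\begin{gathered}
\text{there is a path $u_{s}$ in $\mathrm{O}(V)$ from $u_{0}=1$ to $u_{1}=u$}\\
\text{that commutes with $J$ and satisfies $u_{s}N\cap V_{-1}=\{0\}$.}
\end{gathered}
\end{equation}

\begin{proposition}
\label{prop:runge}
Let $h$ be a loop, meromorphic near $t=\infty$, with $h\bp_{0}=\bp$. In case (C), assume that $h$ is tame and satisfies~(\ref{eqn:path}). Then, for large $R$, $h$ is a uniform limit on $\mathbb{A}_{R}$ of meromorphic loops $r$ on $\C$ that have no pole other than $m$ and satisfy $r\bp_{0}=\bp$.
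\end{proposition}
\begin{proof}
We shall find a polynomial loop $c$ with $c\,\bp_{0}=\bp$, such that $c^{-1}h$ is a finite product of elements of $\mathcal{R}$ and of exponentials as in Lemma~\ref{lem:exp}.

\textit{Cases (A) and (B).} By Lemma~\ref{lem:eichler}, we may assume that $\bp=\bp_{0}$ and that $P_{0}^{\perp}$ contains a constant hyperbolic plane $U$, with null basis $n,n'$. Work over the field $\mathbb{K}$ of real meromorphic germs at $\infty$. Let $\mathcal{E}$ be the group generated by all $\exp(n\wedge w)$ and $\exp(n'\wedge w)$ with $w\in P_{0}^{\perp}\cap U^{\perp}$. It is normalised by $\mathrm{O}(U\otimes\mathbb{K})$.

Any non-null vector of $P_{0}^{\perp}$ can be moved into $U$ by $\mathcal{E}$: use some $\exp(n'\wedge w)$ to make it non-orthogonal to $n$, and then some $\exp(n\wedge w)$ to remove its component in $U^{\perp}$. As reflections generate the orthogonal group, it follows that $h\in\mathcal{E}\cdot\mathrm{O}(U\otimes\mathbb{K})$. Up to a constant reflection, an element of $\mathrm{O}(U\otimes\mathbb{K})$ is $\Gamma^{\langle n\rangle}_{\langle n'\rangle}(\alpha)$ for some $\alpha\in\mathbb{K}^{\times}$. Now $\alpha$ is the product of a sign, a power of $\mu$ and the exponential of a real holomorphic germ. This gives the factorisation.

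\textit{Case (C).} Let $c$ send $(\bp_{0},\by_{0})$ to $(\bp,\by)$, with the dual lists taken in $V_{-1}$. The orthogonal complements of these two lists are constant planes, and we let $c$ identify them through $V_{-1}^{\perp}/V_{-1}$. Then $c$ is a polynomial loop.

Let $v_{s}$ be the unique isometry that agrees with $u_{s}$ on $N$, preserves $V_{-1}$ and is the identity on $V_{0}$. It depends continuously on $s$, and $v_{0}=1$. From the definition of $c$ we see that $DcD^{-1}\to v_{1}$. Hence $Dc^{-1}hD^{-1}$ tends to the endpoint of the path $v_{s}^{-1}u_{s}$, which lies in the group of isometries that fix $N$ pointwise and commute with $J$. The identity component of this group is abelian, so $v_{1}^{-1}u=\exp\theta$ for some $\theta$ in its Lie algebra.

Let $\check\Pi$ be the orthogonal projection onto $\langle\check\bp_{0}\rangle^{\perp}$, which is symmetric and holomorphic near $\zeta=0$. Put $\xi_{1}=D^{-1}\check\Pi\theta\check\Pi D$. Then $\exp(-\xi_{1})c^{-1}h$ fixes $\bp_{0}$, and its conjugate by $D$ tends to $1$. So its logarithm $\xi_{2}$ is defined for large $|t|$ by the usual series, and $c^{-1}h=\exp\xi_{1}\exp\xi_{2}$.
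\end{proof}

\subsection{Factorisation}
The following is Kneser's method of neighbouring lattices.

\begin{lemma}
\label{lem:factor}
A loop $r$ as in Proposition~\ref{prop:runge} can be written as $r=b\,\gamma_{n}\cdots\gamma_{1}$, where $b$ is an entire loop and the $\gamma_{i}=\Gamma^{\ell_{i}}_{\ell_{i}'}(\mu)$ are simple factors. This can be done so that each $\gamma_{i}\cdots\gamma_{1}\bp_{0}$ is polynomial and, for $0\le i<n$, is orthogonal to $\ell_{i+1}$ at $t=m$.
\end{lemma}
\begin{proof}
Let $L_{0}$ be the module of real holomorphic germs at $m$ with values in $V\otimes\C$, and let $L=r^{-1}L_{0}$. We use induction on $\dim L/(L\cap L_{0})$. If this vanishes, then $r^{-1}$ has no pole, and neither does its adjoint $r$.

Otherwise, let $e\ge1$ be the order of the pole of $r^{-1}$, and choose $w\in V$ such that $y=\mu^{e}r^{-1}w$ has $y(m)\neq0$. Since $(y,y)=\mu^{2e}(w,w)$, the line $\ell=\langle y(m)\rangle$ is null and is orthogonal to $y'(m)$. Let $\gamma=\Gamma^{\ell}_{\ell'}(\mu)$ for any $\ell'$. If $z\in L\cap L_{0}$, then $(y,z)=\mu^{e}(w,rz)$, so $z(m)\perp\ell$ and $\gamma z\in L_{0}$. This applies in particular to the members of $\bp_{0}$. Moreover, $y/\mu$ lies in $L\cap\gamma^{-1}L_{0}$ but not in $L_{0}$. Thus $L\cap\gamma^{-1}L_{0}$ strictly contains $L\cap L_{0}$, and we continue with $r\gamma^{-1}$ and $\gamma\bp_{0}$.
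\end{proof}

\section{Density of Darboux transforms}

\subsection{The density theorem}
A Darboux transform may degenerate where the hypothesis of Lemma~\ref{lem:darboux} fails, even though a later transform is regular there. We therefore allow the intermediate surfaces of a chain to be defined on a dense open set.

\begin{theorem}
\label{thm:main}
Let $(f_{0},\eta_{0},\bp_{0})$ and $(f,\eta,\bp)$ be $\Omega$-surfaces of the same kind on a compact convex domain $\Sigma$, and let $m$ be admissible. Then every $C^{\infty}(\Sigma)$-neighbourhood of $(f,\eta,\bp)$ contains a triple $(\tilde f,\tilde\eta,\tilde\bp)$ of that kind, with $\tilde\bp(0)=\bp(0)$, such that
\[ \tilde f=Af_{n} \]
on a dense open subset of $\Sigma$. Here $f_{0},f_{1},\dots,f_{n}$ are successive restricted Darboux transforms with parameter $m$, and $A\in\mathrm{O}(4,2)$ is a constant with $A\bp_{0}(0)=\bp(0)$.

If $m$ is an accumulation point of a set $M\subset\R$, the parameters may instead be taken to be distinct elements of $M$.
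\end{theorem}
\begin{proof}
We may assume that $\eta_{0}$ and $\eta$ are middle potentials.

\textit{Step 1: a holomorphic gauge transformation.} Let $k$ be given by Proposition~\ref{prop:compare}. Differentiating its two identities in $\bar t$ shows that $(\partial_{\bar t}k)k^{-1}$ is parallel for $d+t\eta$ and annihilates $\bp$. Let $\chi$ be smooth, equal to $0$ on $[0,1]$ and equal to $1$ on $[2,\infty)$. Then
\[ B=\chi(|t|/R_{0})\,(\partial_{\bar t}k)k^{-1} \]
tends to $0$ as $R_{0}\to\infty$. For large $R_{0}$, Proposition~\ref{prop:deform} gives $(f',\eta',\bp')$ in the interior of the prescribed neighbourhood. The map $k'=\hat\jmath\,k$ is holomorphic for $|t|>2R_{0}$ and tame from $f_{0}$ to $f'$, and it carries $d+t\eta_{0}$ and $\bp_{0}$ to $d+t\eta'$ and $\bp'$. Hence
\[ k'=Y'hY_{0}^{-1},\qquad h=k'(o), \]
where $Y_{0},Y'$ are the parallel transports from $o$. By tameness, $h$ is meromorphic at $\infty$.

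In case (C), use $\Phi_{0}(o)$ and $j(o,0)^{-1}\Phi(o)$ to identify the null planes with $V_{-1}$. The limit $u$ is then $u'Z(0)$, where $Z(0)$ lies in the identity component of $\mathrm{O}(N)$. The factor $u'$ comes from $j$, and $u'\to1$ as $R_{0}\to\infty$, because $(1+|t|)(j-1)\to0$. As $N\cap V_{-1}=\{0\}$, condition~(\ref{eqn:path}) holds for large $R_{0}$.

Now fix $R_{0}$, and then fix $R>\max(2R_{0},|m|)$ so large that Proposition~\ref{prop:runge} applies. With Lemma~\ref{lem:factor}, we obtain
\[ r=b\,\gamma_{n}\cdots\gamma_{1},\qquad r\,\bp_{0}(o)=\bp'(o), \]
as close to $h$ on $\mathbb{A}_{R}$ as we wish.

\textit{Step 2: the chain of transforms.} We perturb the simple factors, one after another, to $\gamma_{i}=\Gamma^{\ell_{i}}_{\ell_{i}'}(1-t/m_{i})$. Either all $m_{i}=m$, or the $m_{i}$ are distinct elements of $M$ close to $m$. Write $\rho_{i}=\gamma_{i}\cdots\gamma_{1}$, and fix a countable dense set $\Sigma_{0}$ in the interior of $\Sigma$.

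Suppose that $\gamma_{1},\dots,\gamma_{i}$ have been chosen, with $\rho_{i}\bp_{0}(o)$ polynomial. Suppose also that, on an open set containing $\Sigma_{0}$, we have an $\Omega$-surface $(f_{i},\eta_{i})$ and a map $H_{i}$, rational in $t$ and tame from $f_{0}$ to $f_{i}$, such that
\begin{equation}
\label{eqn:chain}
H_{i}(0)=1,\qquad H_{i}\cdot(d+t\eta_{0})=d+t\eta_{i},\qquad Y_{i}:=H_{i}Y_{0}\rho_{i}^{-1}\ \text{is entire}.
\end{equation}
We begin with $H_{0}=1$. The conserved quantities of $f_{i}$ are $\bp_{i}=H_{i}\bp_{0}=Y_{i}\rho_{i}\bp_{0}(o)$.

Let $\mathcal{Q}$ be the quadric of real null lines orthogonal to $\rho_{i}\bp_{0}(o)$ at $t=m_{i+1}$. By admissibility, it is smooth and of dimension at least $2$. No non-zero vector of $f_{i}$ lies in $P_{i}(m_{i+1})$: in case (B) this is because $g(m_{i+1})\neq0$, and in case (C) it follows from~(\ref{eqn:transverse}). So, at a given point of $\Sigma_{0}$, the lines $\ell\in\mathcal{Q}$ for which $Y_{i}(m_{i+1})\ell$ is orthogonal to one of the vectors~(\ref{eqn:four}) of $f_{i}$ lie in four proper hyperplane sections of $\mathcal{Q}$. For almost every $\ell_{i+1}\in\mathcal{Q}$, Lemma~\ref{lem:darboux} therefore applies on an open set containing $\Sigma_{0}$. It gives a restricted Darboux transform $f_{i+1}$, and~(\ref{eqn:chain}) continues to hold with $H_{i+1}=\Gamma H_{i}$.

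These perturbations can be made arbitrarily small. Indeed, if the first $i$ of them are small, then $\rho_{i}\bp_{0}(o)$ changes little on $\mathbb{A}_{R}$, and hence on the disc $|t|\le R+1$ by the maximum principle. So $\mathcal{Q}$ contains lines close to the original $\ell_{i+1}$. In the same way, the new $b\rho_{n}\bp_{0}(o)$ is close to $\bp'(o)$ on this disc. By Lemma~\ref{lem:correct}, a small holomorphic change of $b$ on the disc restores $r\,\bp_{0}(o)=\bp'(o)$ for $r=b\rho_{n}$.

\textit{Step 3: a second deformation.} On $\mathbb{A}_{R}$, the function $\xi=\log(rh^{-1})$ is small and annihilates $\bp'(o)$. Fix a smooth function $\psi$ of $|t|$ that is $1$ near $R$ and $0$ near $R+1$, and define
\[ \tilde h=\begin{cases} r&\text{for }|t|\le R,\\ \exp(\psi\xi)\,h&\text{on }\mathbb{A}_{R},\\ h&\text{for }|t|\ge R+1,\end{cases}\qquad\quad \tilde k=Y'\tilde hY_{0}^{-1}. \]
Then $\tilde k$ carries $d+t\eta_{0}$ and $\bp_{0}$ to $d+t\eta'$ and $\bp'$. Let $\tilde B$ be $(\partial_{\bar t}\tilde k)\tilde k^{-1}$ on $\mathbb{A}_{R}$ and zero elsewhere. As $R$ and $Y'$ are fixed, $\tilde B\to0$ when $r\to h$. Applying Proposition~\ref{prop:deform} to $(f',\eta',\bp')$ and $\tilde B$, we get a new $\hat\jmath$ and a triple $(\tilde f,\tilde\eta,\tilde\bp)$ in the prescribed neighbourhood.

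The map $H=\hat\jmath\,\tilde k$ is holomorphic in $t$ away from the $m_{i}$ and is tame from $f_{0}$ to $\tilde f$. For $|t|<R$, the map
\[ \tilde Y:=HY_{0}r^{-1}=\hat\jmath\,Y' \]
is holomorphic, and so is $HH_{n}^{-1}=\tilde YbY_{n}^{-1}$. Thus $HH_{n}^{-1}$ is entire, and it is tame from $f_{n}$ to $\tilde f$. By Lemma~\ref{lem:tame}, its value at $t=0$ sends $f_{n}$ to $\tilde f$. This value is the constant $A=r(0)$, and $A\bp_{0}(0)=\bp'(0)=\bp(0)$.
\end{proof}

\begin{remark}
\label{rem:proof}
Two features of the proof will be used below. First, $H$ is defined on all of $\Sigma$, is rational in $t$, and gauges $d+t\eta_{0}$ to $d+t\tilde\eta$. Second, in Step 2 one may begin with $H_{0}=\exp(t\tau)$, use any $s$ allowed by Lemma~\ref{lem:darboux}, and have each $\ell_{i+1}$ avoid a further set of measure zero.
\end{remark}

\subsection{Special $\Omega$-surfaces}
Split $V=\R^{2,1}\oplus\R^{2,1}$, and let $\sigma_{i}(x_{i})$ be a unit speed curve in the light cone of the $i$-th summand. Then
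\begin{equation}
\label{eqn:cyclide}
f_{0}=\langle\sigma_{1},\sigma_{2}\rangle,\qquad \eta_{0}=-\sum_{i}\epsilon_{i}\,\sigma_{i}\wedge d\sigma_{i}
\end{equation}
is an $\Omega$-surface, in fact a Dupin cyclide. If $\sigma_{i}=(\cos x_{i},\sin x_{i},1)$, then it has the linear conserved quantities
\begin{equation}
\label{eqn:cyclidecq}
p^{i}(t)=(0,0,1)-\epsilon_{i}t\,\sigma_{i},
\end{equation}
one in each summand. Apply Theorem~\ref{thm:main} in case (A) with this initial surface. The product of $Hp^{1}$ with a high power of $1-t/m$ is a polynomial conserved quantity of $\tilde f$ on all of $\Sigma$. This proves:

\begin{corollary}
\label{cor:special}
Every $\Omega$-surface on $\Sigma$ is a $C^{\infty}$-limit of special $\Omega$-surfaces.
\end{corollary}

\subsection{Rational $\Omega$-surfaces}
Recall from~\cite[Section 5.1]{BHPR2019} that the isothermic surfaces of the conformal $3$-sphere $S^{3}$ determined by a unit timelike vector $\mathfrak{p}$ correspond to case (B), with $d=1$, $g=-1$ and $\bp(0)=\mathfrak{p}$. For them we take $q=dx_{1}^{2}-dx_{2}^{2}$, so that $x_{1},x_{2}$ are conformal curvature line coordinates.

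\begin{theorem}
\label{thm:rational}
Every $\Omega$-surface on $\Sigma$ is a $C^{\infty}$-limit of $\Omega$-surfaces that are rational functions of $x_{1},x_{2}$. An isothermic surface is such a limit of rational isothermic surfaces.
\end{theorem}
\begin{proof}
We first need a rational surface $f_{*}$ whose parallel transport $Y_{*}$ has Taylor coefficients at $t=0$ that are rational in $x$. In the general case, take~(\ref{eqn:cyclide}) with each $\sigma_{i}$ a quadratic polynomial. The Taylor coefficients are iterated integrals of polynomial forms.

In the isothermic case, take Enneper's surface. To see that it qualifies, let $\varphi,\varphi^{*}$ be Christoffel dual surfaces in $\R^{3}=\langle\mathfrak{p},\mathfrak{q}_{0},\mathfrak{q}_{\infty}\rangle^{\perp}$, where $\mathfrak{q}_{0},\mathfrak{q}_{\infty}\perp\mathfrak{p}$ are null with $(\mathfrak{q}_{0},\mathfrak{q}_{\infty})=-1$. In the frame $\exp(\varphi\wedge\mathfrak{q}_{\infty})$, the pencil of $\varphi$ is
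\[ d+d\varphi\wedge\mathfrak{q}_{\infty}+t\,\mathfrak{q}_{0}\wedge d\varphi^{*}. \]
The isometry $\mathfrak{q}_{\infty}\mapsto-t\mathfrak{q}_{0}$, $\mathfrak{q}_{0}\mapsto-\mathfrak{q}_{\infty}/t$ exchanges the roles of $\varphi$ and $\varphi^{*}$. So, if both are rational, the required property passes from one to the other. It holds for the plane $(x_{1},x_{2},0)$, whose potential is polynomial. It therefore holds for the inverse stereographic projection, which is a M\"obius transform of the plane, and the Christoffel dual of this is Enneper's surface. The middle potential differs from the one used here by $d\tau$ with $\tau$ rational.

Now fix $m\ne0$, and apply Theorem~\ref{thm:main} to approximate the Calapso transform $f^{-m}$, starting from $f_{0}=f_{*}^{-m}$. Since the potentials converge, the Calapso transforms $\tilde f^{m}$ converge to $f$. Up to a constant isometry, $\tilde f^{m}$ is $\tilde Y(m)^{-1}\tilde f$.

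Put $\mu=1-t/m$. The rational functions of $t$ that have no pole other than $m$ and have weight at most $0$ with respect to $f_{0}$ are the elements $y$ of $f_{0}+\mu^{-1}V[\mu^{-1}]$. By Lemma~\ref{lem:tame}, the vectors of $\tilde f$ are exactly the $Hy$ that have no pole at $m$. Now
\[ \tilde Y^{-1}H=rY_{0}^{-1},\qquad Y_{0}(t)=Y_{*}(-m)^{-1}Y_{*}(t-m),\qquad f_{0}=Y_{*}(-m)^{-1}f_{*}. \]
So $\tilde Y(m)^{-1}\tilde f$ consists of the values at $t=m$ of those
\[ r(t)\,Y_{*}(t-m)^{-1}y_{*}(t),\qquad y_{*}\in f_{*}+\mu^{-1}V[\mu^{-1}], \]
that are holomorphic there. The order of the pole of such a $y_{*}$ is at most that of $r^{-1}$. We thus have a finite linear system whose coefficients are rational in $x$, and so $\tilde f^{m}$ is rational.

In the isothermic case, $\tilde f^{m}$ is isothermic for a point sphere complex that tends to $\mathfrak{p}$. We move this to $\mathfrak{p}$ by isometries that tend to $1$.
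\end{proof}

\section{Isothermic, Guichard and linear Weingarten surfaces}
All surfaces on $\Sigma$ remain subject to our convention. In particular, they are umbilic-free.

\subsection{Isothermic surfaces}
By~\cite[Section 5.1.2]{BHPR2019}, the restricted Darboux transforms of the Legendre lift of an isothermic surface are its classical Darboux transforms. An isometry $A$ that fixes $\mathfrak{p}$ is a M\"obius transformation. So Theorem~\ref{thm:main} gives:

\begin{corollary}
For any $m\ne0$, the iterated Darboux transforms with parameter $m$ of any one isothermic surface on $\Sigma$ are dense, up to M\"obius transformations, among all isothermic surfaces on $\Sigma$.
\end{corollary}

Isothermic tori with spherical curvature lines were constructed in~\cite{B2001}. By starting from the Clifford torus, and using the freedom in the parameters, we obtain tori that approximate any given local shape.

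\begin{theorem}
\label{thm:tori}
Every isothermic surface $\Lambda:\Sigma\to S^{3}$ is a $C^{\infty}$-limit of restrictions to $\Sigma$ of isothermic immersions $\R^{2}/2\pi\nu\mathbb{Z}^{2}\to S^{3}$, with varying $\nu\in\mathbb{N}$, that are rational functions of $\cos(x_{i}/\nu)$ and $\sin(x_{i}/\nu)$. These tori lie in algebraic surfaces and are special isothermic in the sense of~\cite{BS2012}.
\end{theorem}
\begin{proof}
Take~(\ref{eqn:cyclide}) with $\sigma_{i}=(\cos x_{i},\sin x_{i},1)$ and $\epsilon_{1}=1=-\epsilon_{2}$. With $p^{i}$ as in~(\ref{eqn:cyclidecq}), let $\bp_{0}=(p^{1}+p^{2})/\sqrt2$, so that $g=-1$. We may assume that $\bp_{0}(0)=\mathfrak{p}$. The point map $\Lambda_{0}=\langle\sigma_{1}-\sigma_{2}\rangle$ is the Clifford torus, and $H_{0}=\exp(t\sigma_{1}\wedge\sigma_{2})$ sends $\bp_{0}$ to the constant $\mathfrak{p}$.

In the frame that rotates with the $\sigma_{i}$, the pencil has constant coefficients. On the $i$-th summand, the coefficient of $dx_{i}$ has eigenvalues $0$ and $\pm\sqrt{2\epsilon_{i}t-1}$. Let $M$ be the set of $t$ with $0<|t|<\frac12$ for which $\sqrt{1-2t}$ and $\sqrt{1+2t}$ are rational. It is dense in $(-\frac12,\frac12)$, because rational points are dense on the circle of radius $\sqrt2$. For $t\in M$, the entries of $Y_{0}(t)$ are trigonometric polynomials with rational frequencies.

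Apply Theorem~\ref{thm:main} with distinct $m_{i}\in M$. Following Remark~\ref{rem:proof}, begin with this $H_{0}$, and at each step take $s$ to be the point map $\Lambda_{i}$. The recursion becomes
\[ \Lambda_{i+1}=(H_{i}Y_{0}\rho_{i}^{-1})(m_{i+1})\,\ell_{i+1},\qquad H_{i+1}=\Gamma^{\Lambda_{i+1}}_{\Lambda_{i}}(1-t/m_{i+1})\,H_{i}. \]
This is the Darboux transformation in $S^{3}$. It defines an isothermic immersion, together with its pencil, wherever $\Lambda_{i+1}\neq\Lambda_{i}$, whether or not there are umbilics (see~\cite{BDPP2011,BS2012}).

Suppose that $\Lambda_{i}$ and $H_{i}$ are defined on all of $\R^{2}$. The lines $\ell_{i+1}$ for which $\Lambda_{i+1}=\Lambda_{i}$ somewhere form a smooth image of $\R^{2}$ in a $3$-dimensional quadric. This set has measure zero, so we can avoid it. Hence $\Lambda_{n}$ is an immersion of $\R^{2}$.

As the parameters are distinct, the recursion never evaluates $H_{i}$ or $\rho_{i}$ at a pole. So $\Lambda_{n}$ is rational in the entries of $\sigma_{1},\sigma_{2}$ and $Y_{0}(m_{1}),\dots,Y_{0}(m_{n})$, and thus has the stated form. By continuity, $A\Lambda_{n}$ is the point map of $\tilde f$ on all of $\Sigma$. Finally, the component of $\prod_{i}(1-t/m_{i})\,H_{n}p^{1}$ orthogonal to $\mathfrak{p}$ is a non-zero polynomial conserved quantity of $\Lambda_{n}$.
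\end{proof}

\subsection{Guichard surfaces}
By~\cite[Section 5.2]{BHPR2019}, the non-channel Guichard surfaces in $S^{3}$ correspond to case (B) with $d=1$ and, after scaling $\eta$, $g(t)=-1-2t$. Their restricted Darboux transforms with parameter $m>-\frac12$ are their Eisenhart transforms. Every such $m\neq0$ is admissible.

\begin{corollary}
The iterated Eisenhart transforms of any one Guichard surface on $\Sigma$ are dense, up to M\"obius transformations, among the Guichard surfaces on $\Sigma$ with the same quadratic differential.
\end{corollary}

\subsection{Linear Weingarten surfaces}
Fix a space form and a relation $\mathsf{a}K+2\mathsf{b}H+\mathsf{c}=0$ between the extrinsic Gauss curvature and the mean curvature, with $\mathsf{b}^{2}\ne\mathsf{a}\mathsf{c}$. By~\cite[Section 6.1]{BHPR2019}, the surfaces satisfying it correspond to case (C). Here $\bp(0)$ consists of the point sphere complex and the space form vector, and $g(t)=g_{0}+tg_{\infty}$, where $g_{0}$ is determined by the space form and the non-degenerate matrix $g_{\infty}$ records the relation. So all large $m$ of at least one sign are admissible. The restricted Darboux transforms are the B\"acklund-type transforms of~\cite[Section 6.2.2]{BHPR2019}.

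\begin{corollary}
For any admissible $m$, the iterated B\"acklund-type transforms with parameter $m$ of any one such surface on $\Sigma$ are dense, up to isometries of the space form, among the surfaces on $\Sigma$ with the same linear Weingarten relation and the same quadratic differential.
\end{corollary}

For example, near a non-umbilic point, every surface of non-zero constant mean curvature in $\R^{3}$ is a limit of surfaces congruent to iterated transforms of a round cylinder.

\subsection{Further work}
Our argument relies on the leading coefficient $a$ in~(\ref{eqn:omega}) being constant and semisimple. It therefore says nothing about $\Omega_{0}$-surfaces, or about neighbourhoods of zeros of $q$. Nor does it bound the number of transforms needed for a given accuracy. Such a bound would be of interest for discrete $\Omega$-surfaces, which are themselves built from iterated Darboux transforms (see~\cite{CPR2026}).

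\end{document}
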